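# A short proof of the throughput–reliability tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the throughput–reliability tradeoff of Azarian and El Gamal. A union bound over column orders compares the outage probability, in both directions, with a lower tail of a product of independent scalar variables. Conditioning on all but one of these variables then gives both coefficients of the tradeoff. The proof needs no eigenvalue density, Laplace method or optimization. For rates bounded away from zero, it determines the outage probability up to a constant factor.

## 1. The theorem

Consider the channel $y=\sqrt{\rho/m}\,Hx+w$. The $n\times m$ matrix $H$ and the noise $w$ have independent $\mathcal{CN}(0,1)$ entries, and only the receiver knows $H$. The outage probability is
$$P_o(R,\rho)=\inf\ \Pr\{I_H(x;y)<R\}.$$
Here $I_H$ is the mutual information for the realized matrix $H$, and the infimum is over input laws with $\mathbb E\|x\|^2\le m$. Logarithms are to base 2. Put
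$$p=\min\{m,n\},\qquad c(k)=m+n-2k-1,\qquad g(k)=mn-k(k+1).$$

The main theorem of Azarian and El Gamal [1, Theorem 2] states that, for each integer $0\le k<p$,
$$\frac{\log P_o(R,\rho)-c(k)R}{\log\rho}\longrightarrow-g(k)\qquad\text{as }\rho\to\infty\text{ with }k<\frac R{\log\rho}<k+1.\tag{1}$$
The ratio $R/\log\rho$ need not converge. The theorem also states that $\log P_o/\log\rho\to0$ when $R>p\log\rho$.

We prove a stronger, non-asymptotic statement.

**Theorem 1.** Let $0\le k<p$ be an integer. Let $\rho>1$ and $R>0$ satisfy $k\log\rho\le R\le(k+1)\log\rho$, and put $\theta=1-2^{-R}$. Then
$$A\,\theta^{mn}\ \le\ \frac{P_o(R,\rho)}{2^{c(k)R}\,\rho^{-g(k)}}\ \le\ B\,\theta^{c(k)},\tag{2}$$
where $A=e^{-p}\,2^{-pmn}/(mn)!$ and $B=m!\,m^{2mn}$.

**Corollary 2 (the tradeoff).**

(a) For every fixed $R_0>0$, the limit (1) holds uniformly over $R\ge R_0$, with error $O(1/\log\rho)$.

(b) Along an arbitrary trajectory in the region of (1), the limit holds if and only if $\log\min\{R,1\}=o(\log\rho)$. This condition is automatic for $k\ge1$.

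(c) Uniformly over $R\ge p\log\rho$, we have $\log P_o(R,\rho)/\log\rho\to0$.

The condition in (b) is not written in [1], but it cannot be dropped. For $m=n=1$ and $R=1/\rho$,
$$P_o=1-e^{-(2^R-1)/\rho}\sim(\ln2)\,\rho^{-2},$$
so the limit in (1) is $-2$ rather than $-1$. The estimates in [1] are made for $R>\delta\log\rho$ and do not reach such rates. Corollary 2 therefore proves (1) in every case in which it is true.

## 2. Earlier proofs and what is new

**Eigenvalue proofs.** Zheng and Tse [2] found the outage exponent for $R=r\log\rho$ with $r$ fixed. They start from the joint eigenvalue density of a Wishart matrix and pass to logarithmic variables. They then truncate the domain, control the Vandermonde factor, apply Laplace's method and solve a linear program. The proof in [1] follows this plan with rate-dependent variables and four auxiliary small parameters.

For rates bounded away from zero, one can also deduce (1) from [2] using monotonicity in $R$. This is the shortest route through earlier work that I know, and it leaves all the steps above inside the cited theorem.

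**Triangular factorizations.** Narasimhan [3] and Rezki, Haccoun, Gagnon and Ajib [4] obtain *lower* bounds on the outage probability. They use the QR factorization, Hadamard's inequality and a product event for independent gamma variables. Our lower bound is their argument with an explicit choice of thresholds. In [4], the exponent of this bound is shown to be sharp by comparison with the theorem of [2].

Column pivoting goes back to Businger and Golub [5], and it has been used in this subject before. Slock [6] uses an ordered LDU factorization in place of eigenvalues to give alternative proofs of the diversity–multiplexing tradeoff for frequency-selective channels. Jiang and Varanasi [7] analyse that tradeoff for ordered BLAST decoding. Ozyurt and Torlak [8] use the equal probability of all column orders to derive the joint density of the greedily ordered gains. My descriptions of [6] and [8] rely on their abstracts. I claim no priority for pivoting, or for replacing eigenvalues by a triangular factorization.

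**This paper.** The simplification comes from two steps that give the upper bound.

1. The independent-variable lower bound of [3, 4] is also an upper bound, up to a factor $m!$ and a constant rescaling of $\rho$ (Lemma 3). Pivoting enters only through a deterministic inequality. We never compute the law of an ordered quantity, whether eigenvalue or pivot.
2. A single conditioning replaces both Laplace's method and the linear program (Lemma 4). It gives $g(k)$ directly as $\sum_i\min\{c(i),c(k)\}$.

To my knowledge, the resulting proof and the uniform bounds (2) are new. Apart from elementary linear algebra and probability, the proof uses only the formula for the mutual information of a fixed Gaussian channel.

## 3. Proof

Write
$$D_\rho=\det(I_n+\rho HH^*)=\det(I_m+\rho H^*H).$$
For an integer $a\ge1$, let $\mathrm{Gamma}(a)$ be the law of the sum of the squared moduli of $a$ independent $\mathcal{CN}(0,1)$ variables. Its density is $x^{a-1}e^{-x}/(a-1)!$. Define
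$$F(R,\rho)=\Pr\Big\{\prod_{i=0}^{p-1}(1+\rho X_i)<2^R\Big\},\qquad X_i\sim\mathrm{Gamma}(c(i))\text{ independent}.$$

### From the matrix to independent scalars

**Lemma 3.** For all $R,\rho>0$,
$$F(R,\rho)\ \le\ \Pr\{D_\rho<2^R\}\ \le\ m!\,F(R,\rho/m).$$

*Proof.* Let $h_0,\dots,h_{m-1}$ be the columns of $H$. Let $V_j$ be the span of $h_0,\dots,h_{j-1}$, and put $d_j=\operatorname{dist}(h_j,V_j)$.

Almost surely, any $p$ columns are linearly independent. Gram–Schmidt applied to the first $p$ columns gives an orthonormal basis $q_0,\dots,q_{p-1}$ of the column space. The $p\times m$ matrix $U$ with entries $u_{ij}=q_i^*h_j$ satisfies
$$U^*U=H^*H,\qquad u_{ii}=d_i,\qquad u_{ij}=0\quad(j<i).$$
Let $X_i(H)$ be the squared norm of row $i$ of $U$.

*The law of the row norms.* Given the earlier columns, $h_j$ has independent $\mathcal{CN}(0,1)$ coordinates in any orthonormal basis determined by those columns. Take a basis extending the vectors $q_i$ with $i<j$. This shows, column by column, that the entries of $U$ are independent, with $u_{ij}\sim\mathcal{CN}(0,1)$ for $i<j$ and $u_{ii}^2\sim\mathrm{Gamma}(n-i)$. So the $X_i(H)$ are independent gamma variables with parameters
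$$(n-i)+(m-1-i)=c(i).$$

*The left inequality.* This follows from Hadamard's inequality:
$$D_\rho=\det(I_p+\rho UU^*)\le\prod_{i<p}\big(1+\rho X_i(H)\big).$$

*The right inequality.* The matrix $I_m+\rho H^*H$ is the Gram matrix of the vectors $(\sqrt\rho\,h_j,e_j)\in\mathbb C^n\oplus\mathbb C^m$, where the $e_j$ are the standard basis vectors. The squared distance from the $j$th vector to the span of its predecessors is at least $\rho d_j^2+1$. A Gram determinant is the product of these squared distances, so
$$D_\rho\ge\prod_{i<p}(1+\rho d_i^2).$$

Call the column order *greedy* if each $h_i$ is farthest from $V_i$ among $h_i,\dots,h_{m-1}$. Since $q_i\perp V_i$, a greedy order has
$$|u_{ij}|\le\operatorname{dist}(h_j,V_i)\le d_i\qquad(j\ge i),$$
and hence $X_i(H)\le m\,d_i^2$.

The columns can always be put in a greedy order, by choosing them one at a time. Reordering does not change $D_\rho$. Therefore
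$$D_\rho\ \ge\ \min_\Pi\ \prod_{i<p}\Big(1+\frac\rho m\,X_i(H\Pi)\Big),$$
where $\Pi$ ranges over the $m!$ permutation matrices. For each fixed $\Pi$, the matrix $H\Pi$ has the same law as $H$. The union bound finishes the proof. ∎

### The scalar estimate

Since $c(i)=(m-i)(n-i)-(m-i-1)(n-i-1)$, we have $\sum_{i=k}^{p-1}c(i)=(m-k)(n-k)$. The $c(i)$ are strictly decreasing positive integers, so
$$\sum_{i<p}c(i)=mn,\qquad \sum_{i<p}\min\{c(i),c(k)\}=k\,c(k)+(m-k)(n-k)=g(k).\tag{3}$$

Let $X\sim\mathrm{Gamma}(a)$. Integrating the density gives
$$\Pr\{X\le x\}\le x^a\quad(x\ge0),\qquad \Pr\{X\le x\}\ge\frac{x^a}{e\,a!}\quad(0\le x\le1).\tag{4}$$
Also, for every positive integer $b\ne a$ and every $\rho>0$,
$$\mathbb E\,(1+\rho X)^{-b}\le\rho^{-\min\{a,b\}}.\tag{5}$$
Indeed, if $b<a$, the left side is at most $\rho^{-b}\,\mathbb EX^{-b}=\rho^{-b}(a-b-1)!/(a-1)!$. If $b>a$, it is at most
$$\int_0^\infty\frac{x^{a-1}\,dx}{(1+\rho x)^b}\le\rho^{-a}\int_0^\infty\frac{dy}{(1+y)^2}=\rho^{-a}.$$

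**Lemma 4.** For all $R,\rho>0$ and every integer $0\le k<p$,
$$F(R,\rho)\le(2^R-1)^{c(k)}\rho^{-g(k)}.$$
Under the hypotheses of Theorem 1, we also have $F(R,\rho)\ge A\,\theta^{mn}\,2^{c(k)R}\rho^{-g(k)}$.

*Proof. Upper bound.* The event defining $F$ implies
$$\rho X_k\prod_{i\ne k}(1+\rho X_i)<2^R-1.$$
Condition on the $X_i$ with $i\ne k$, and apply (4) to $X_k$. Independence, (5) and (3) then give
$$F(R,\rho)\le\Big(\frac{2^R-1}{\rho}\Big)^{c(k)}\prod_{i\ne k}\mathbb E\,(1+\rho X_i)^{-c(k)}\le(2^R-1)^{c(k)}\rho^{-g(k)}.$$

*Lower bound.* Put $\varepsilon=2^{-p}\theta$ and
$$t_i=\rho\quad(i<k),\qquad t_k=2^R\rho^{-k},\qquad t_i=1\quad(i>k).$$
Then $1\le t_i\le\rho$ and $\prod_it_i=2^R$.

Suppose that $\rho X_i\le\varepsilon t_i$ for all $i$. In the expansion of $\prod_i(1+\rho X_i)$, each of the $2^p-1$ nonconstant terms is at most $\varepsilon2^R$. The product is therefore less than $1+\theta2^R=2^R$. By independence, (4) and (3),
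$$F(R,\rho)\ge\prod_{i<p}\frac{(\varepsilon t_i/\rho)^{c(i)}}{e\,c(i)!}=\frac{\varepsilon^{mn}}{e^p\prod_i c(i)!}\;2^{c(k)R}\rho^{-g(k)}.$$
Finally, $\prod_ic(i)!\le(mn)!$. ∎

### Proof of Theorem 1

An input with covariance $K$ has
$$I_H(x;y)\le\log\det\Big(I_n+\frac\rho mHKH^*\Big),$$
with equality for a circular Gaussian input [9]. The power constraint forces $K\preceq mI_m$ and allows $K=I_m$. Together with Lemma 3, this gives
$$F(R,\rho)\le\Pr\{D_\rho<2^R\}\le P_o(R,\rho)\le\Pr\{D_{\rho/m}<2^R\}\le m!\,F(R,\rho/m^2).$$
(The two middle inequalities are the standard ones from [2].) Apply Lemma 4 at both ends, using $2^R-1=\theta2^R$ and $g(k)\le mn$. ∎

### Proof of Corollary 2

Taking logarithms in (2) gives
$$\frac{\log A+mn\log\theta}{\log\rho}\le\frac{\log P_o-c(k)R}{\log\rho}+g(k)\le\frac{\log B+c(k)\log\theta}{\log\rho}.$$
Since $c(k)\ge1$ and $\frac12\min\{R,1\}\le\theta\le\min\{R,1\}$, parts (a) and (b) follow.

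For (c), note that $P_o$ is nondecreasing in $R$, and that $g(p-1)=p\,c(p-1)$ by (3). Theorem 1 with $k=p-1$ gives, for all $R\ge p\log\rho$,
$$1\ge P_o(R,\rho)\ge P_o(p\log\rho,\rho)\ge A(1-\rho^{-p})^{mn}.\qquad∎$$

This completes the proof of the main theorem of [1].

## 4. A by-product: error probability

This section is not needed above. It shows that the same lemmas also replace the second Laplace analysis in [1], which treats error probability [1, Theorem 3]. The coding steps are the usual ones from [2].

Fix a block length $l\ge c(k)$; the choice $l\ge m+n-1$ works for every $k$. Let $P_e$ be the infimum of the average error probability over codes with $\lceil2^{lR}\rceil$ words and average energy at most $m$ per channel use.

**Corollary 5.** The limit (1) holds with $P_e$ in place of $P_o$, uniformly over $R\ge3$.

*Proof.* Write $c=c(k)$ and $z=2^{cR}\rho^{-g(k)}$.

*Converse.* Replace $\varepsilon$ by $\varepsilon/8$ in the proof of Lemma 4, and use Hadamard's inequality as in Lemma 3. With probability at least $A(\theta/8)^{mn}z$,
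$$D_\rho\le1+(2^R-1)/8\le2^{R-2}.$$
For such $H$, concavity of $\log\det$ bounds the mutual information of a block by $l(R-2)$. By Fano's inequality, the conditional error probability is then at least $1/R$. Hence
$$P_e\ge A\,16^{-mn}\,z/(p\log\rho).$$

*Achievability.* Draw the codebook entries independently from $\mathcal{CN}(0,1/4)$. Given $H$, two words with difference $\Delta$ have pairwise error probability at most $\exp(-\rho\|H\Delta\|_F^2/(4m))$. The mean of this bound over $\Delta$ is $D_{\rho/(8m)}^{-l}$.

Put $Z=(2^R/D_{\rho/(8m)})^c$. By the union bound and $l\ge c$, the mean error probability is at most $\mathbb E\min\{1,Z\}$. Lemmas 3 and 4 give $\Pr\{Z>s\}\le Cz/s$ for $0<s\le1$, where $C=m!\,(8m^2)^{mn}$. Since $\rho^{-mn}\le z$,
$$\mathbb E\min\{1,Z\}\le\rho^{-mn}+\int_{\rho^{-mn}}^1\frac{Cz}{s}\,ds\le(1+Cmn\ln\rho)\,z.$$
By Markov's inequality, the codebook violates the energy constraint with probability at most $1/4$. Its error probability exceeds twice the mean with probability at most $1/2$. Some codebook does neither, so $P_e\le2(1+Cmn\ln\rho)z$.

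Thus $\log P_e=\log z+O(\log\log\rho)$. ∎
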